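\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\cS}{\mathscr S}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sh}{\mathbf a}
\newcommand{\x}{\times}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sep}{Sep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Biseparated presheaves and stable units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A presheaf is biseparated for topologies $j\subseteq k$ if it is a sheaf
for $j$ and is separated for $k$. Garner and Lack proved that a reflective
subcategory of a presheaf category consists of the biseparated presheaves
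for some $j$ and $k$ exactly when its reflection preserves monomorphisms
and has stable units, or equivalently preserves monomorphisms and finite
products and is semi-left-exact. We give a short proof of this theorem
which works directly with sieves and uses no theory of quasitoposes.
One step shows that, in any category with finite limits, a reflection has
stable units if and only if it is semi-left-exact and preserves finite
products.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Grothendieck quasitopos} is a category of the form
$\Sep(k)\cap\Sh(j)$, where $j\subseteq k$ are topologies on a small
category $\C$. Its objects, the \emph{biseparated} presheaves, are the
$j$-sheaves which are $k$-separated. Borceux and Pedicchio \cite{BP}
identified these categories, up to equivalence, with the locally
presentable quasitoposes; see also \cite[Section~C2.2]{Elephant}.
Taking $j=k$ gives the Grothendieck toposes, and it is classical that these
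can be recognized, among the reflective subcategories of $[\C\op,\Set]$,
by the left exactness of the reflection.

Garner and Lack \cite[Theorem~6.1]{GL} found the corresponding criterion
for two topologies. A reflection $L\colon[\C\op,\Set]\to\E$ has
$\E=\Sep(k)\cap\Sh(j)$ for some $j\subseteq k$ if and only if it preserves
monomorphisms and has \emph{stable units}, meaning that it preserves the
pullbacks whose base lies in $\E$. They also showed that stable units may
be replaced here by semi-left-exactness together with preservation of
finite products. The purpose of this paper is to give a simpler proof of
the whole of this result, which appears below as Theorem~\ref{thm:main}.

The proof in \cite{GL}, the only earlier one known to us, is part of a
general theory of subquasitoposes. It factorizes $L$ into a reflection with
strongly epimorphic units and one with monomorphic units, and analyses the
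two separately. It then shows that $L$ is quasi-lex, constructs
exponentials and a weak subobject classifier so as to make $\E$ a
quasitopos, and obtains $k$ from the topos of coarse objects in $\E$.
Our proof needs none of these steps. It quotes only the associated sheaf
theorem and the basic properties of closure for a topology, and it has
three parts.

First, the two conditions on $L$ are compared by means of a single pullback
square, in Theorem~\ref{thm:stable}. This requires no hypothesis beyond
finite limits. The same equivalence was obtained in
\cite[Theorems~3.1 and~3.5]{GL} when the units are monomorphisms, and when
the category is regular and $L$ preserves monomorphisms; Xarez
\cite[Remark~5.1]{Xarez} obtained it in the presence of a suitable functor
to $\Set$. We have not found the general statement in the literature.

Second, given $L$, we take $j$ and $k$ to be the largest topologies for
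which the objects of $\E$ are respectively sheaves and separated. These
exist for any class of presheaves, by a construction from
\cite[Expos\'e~II, 2.2]{SGA4}, and this is where most of the saving is
made. The topology axioms no longer depend on $L$, and all that remains is
to exhibit enough covering sieves. Stable units supply those of $j$. Those
of $k$ come from gluing two maps along a union of two graphs. The use of
this union is borrowed from \cite[Proposition~4.5]{GL}, where it is
credited to Carboni and Mantovani \cite[Theorem~1.3.4]{CM}. The topologies
turn out to be the same as those of \cite{GL}, and the plan of showing that
the unit at a biseparated presheaf is first monomorphic and then dense
follows \cite[Theorem~5.3]{GL}.

Third, given $j\subseteq k$, we describe the reflection of $X$ as the
$j$-closure of the image of $X$ in its associated $k$-sheaf, and read off
the required properties. This formula is the familiar construction of the
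separated reflection as an image, carried out in $\Sh(j)$ and written in
terms of presheaves.

Section~\ref{sect:prelims} fixes notation and states the results which we
quote. Section~\ref{sect:conditions} compares the conditions on a
reflection, and Section~\ref{sect:topologies} passes from a reflection to
a pair of topologies. In Section~\ref{sect:main} we go in the opposite
direction and deduce the theorem.

\section{Preliminaries}\label{sect:prelims}

Let $\cS$ be a category with finite limits. An object $A$ is
\emph{orthogonal} to a morphism $P\to Q$ if the induced function
$\cS(Q,A)\to\cS(P,A)$ is bijective, and is \emph{separated} for the
morphism if this function is injective.

As in \cite{GL}, $\E$ denotes a full replete reflective subcategory of
$\cS$, with reflection $L$ and unit $\ell\colon 1\to L$. Then $\E$ is
closed under limits, and its objects are orthogonal to every morphism
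inverted by $L$. If $\ell_X$ has a retraction $r$, then $X\in\E$, since
$\ell_X r\ell_X=\ell_X$ forces $\ell_X r=1$.

Everywhere except in Section~\ref{sect:conditions}, $\cS$ is the category
$[\C\op,\Set]$ of presheaves on a small category $\C$. We write $yC$ for
the presheaf represented by $C$, regard the elements of a presheaf $Q$ as
maps $q\colon yC\to Q$, and regard sieves on $C$ as subpresheaves of $yC$.
The inverse image of a subpresheaf $P$ along a map $q$ is written $q^*P$.

A \emph{topology} is a collection of sieves, said to \emph{cover}, which
contains the maximal sieves, is stable under inverse image along morphisms
of $\C$, and has the following local character: a sieve $T$ on $C$ covers
whenever there is a covering sieve $R$ on $C$ such that $f^*T$ covers for
all $f\in R$. A presheaf is a \emph{sheaf} if it is orthogonal to each
covering sieve $R\subseteq yC$, and is \emph{separated} if it is separated
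for each of them. For a topology $j$, these presheaves form full
subcategories $\Sh(j)$ and $\Sep(j)$.

The \emph{$j$-closure} of $P\subseteq Q$ is the subpresheaf of $Q$
consisting of the elements $q$ with $q^*P\in j$. We say that $P$ is
\emph{$j$-closed} if its closure is $P$, and \emph{$j$-dense} if its
closure is $Q$. We quote two textbook results, for which see
\cite[Chapters~III and~V]{MM}.

\begin{enumerate}[(A)]
\item The $j$-closure of $P$ is $j$-closed, and contains $P$ as a $j$-dense
subpresheaf. Closure preserves inclusions, binary intersections and inverse
images. A subpresheaf of a $j$-sheaf is a $j$-sheaf if and only if it is
$j$-closed.
\item For any topology $k$, the subcategory $\Sh(k)$ is reflective, and its
reflection $\sh$ preserves finite limits. The unit
$\eta_X\colon X\to\sh X$ is a monomorphism if $X$ is $k$-separated.
\end{enumerate}

The following lemma is also standard.

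\begin{lemma}\label{lemma:local}
Let $P\subseteq Q$ be a subpresheaf. If a presheaf $A$ is orthogonal to
$q^*P\subseteq yC$ for every element $q\colon yC\to Q$, then it is
orthogonal to $P\subseteq Q$; and likewise with ``separated for'' in place
of ``orthogonal to''. In particular, $j$-sheaves are orthogonal to
$j$-dense inclusions.
\end{lemma}

\begin{proof}
The presheaf $Q$ is the colimit of the $yC$ over its category of elements.
Colimits of presheaves are stable under pullback, so $P$ is the colimit of
the $q^*P$. Hence $\cS(Q,A)\to\cS(P,A)$ is the limit of the functions
$\cS(yC,A)\to\cS(q^*P,A)$, and a limit of bijections, or of injections, is
again one.
\end{proof}

\section{Conditions on a reflection}\label{sect:conditions}

In this section $\cS$ is any category with finite limits. The two
conditions to be compared are due to Cassidy, H\'ebert and Kelly
\cite{CHK}, and we take them in the forms used in \cite{GL}.

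\subsubsection*{Stable units}
The reflection $L$ has \emph{stable units} if it preserves every pullback
$X\x_BY$ with $B\in\E$.

\subsubsection*{Semi-left-exactness}
The reflection $L$ is \emph{semi-left-exact} if it preserves the pullback
of each unit $\ell_X$ along each $u\colon U\to LX$ with $U\in\E$.

\medskip

Since $L\ell_X$ is invertible, $L$ preserves the pullback of $\ell_X$ along
a map $u\colon U\to LX$ exactly when it inverts the projection
$X\x_{LX}U\to U$. Semi-left-exactness gives this for $U\in\E$, and stable
units give it for all $U$.

\begin{theorem}\label{thm:stable}
A reflection of a category with finite limits has stable units if and only
if it is semi-left-exact and preserves finite products.
\end{theorem}

\begin{proof}
The terminal object and the objects $LX$ lie in $\E$, which gives the
``only if'' part. For the converse, take maps $X\to B$ and $Y\to B$ with
$B\in\E$, and extend them along the units to maps $LX\to B$ and $LY\to B$.
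The square
$$\xymatrix@C=4pc{
X\x_BY \ar[r]^-{q} \ar[d] & LX\x_BLY \ar[d] \\
X\x Y \ar[r]_-{\ell_X\x\ell_Y} & LX\x LY }$$
is a pullback, because its right side is the equalizer of the two maps
$LX\x LY\rightrightarrows B$, and its left side is the equalizer of their
composites with $\ell_X\x\ell_Y$. As $L$ preserves products, the bottom map
is the unit at $X\x Y$, up to isomorphism. As $LX\x_BLY$ lies in $\E$,
semi-left-exactness shows that $L$ inverts $q$. This says that the
comparison $L(X\x_BY)\to LX\x_BLY$ is invertible.
\end{proof}

\section{The topologies of a reflection}\label{sect:topologies}

We return to the case $\cS=[\C\op,\Set]$. Let $j_\E$ consist of those
sieves $R\subseteq yC$ such that every $A\in\E$ is orthogonal to
$f^*R\subseteq yD$ for every $f\colon D\to C$. Define $k_\E$ in the same
way, with ``separated for'' in place of ``orthogonal to''. By definition,
$$j_\E\subseteq k_\E
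\qquad\text{and}\qquad
\E\subseteq\Sep(k_\E)\cap\Sh(j_\E).$$
The next lemma is \cite[Expos\'e~II, 2.2]{SGA4}, and uses no property of
$\E$. We include its proof.

\begin{lemma}\label{lemma:topologies}
Both $j_\E$ and $k_\E$ are topologies.
\end{lemma}

\begin{proof}
Only local character needs checking, and we begin with $j_\E$. Let $R$ and
$T$ be sieves on $C$, with $R\in j_\E$ and with $f^*T\in j_\E$ for all
$f\in R$. These hypotheses are stable under inverse image, so it is enough
to show that each $A\in\E$ is orthogonal to $T\subseteq yC$. Consider the
square of restriction maps
$$\xymatrix{
\cS(yC,A) \ar[r] \ar[d] & \cS(T,A) \ar[d] \\
\cS(R,A) \ar[r] & \cS(R\cap T,A). }$$
The left map is bijective since $R\in j_\E$. The bottom and right maps are
bijective by Lemma~\ref{lemma:local}, since $f^*(R\cap T)$ is $f^*T$ for
$f\in R$, and is $f^*R$ for $f\in T$. So the top map is bijective. For
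$k_\E$, replace ``bijective'' by ``injective'' throughout.
\end{proof}

The covering sieves which we need in $k_\E$ are provided by the following.

\begin{lemma}\label{lemma:graphs}
Suppose that $L$ preserves finite products and monomorphisms. Let
$x,x'\colon U\to X$ satisfy $\ell_Xx=\ell_Xx'$, and let $R\subseteq U$ be
their equalizer. Then each $A\in\E$ is separated for $R\subseteq U$.
\end{lemma}

\begin{proof}
Let $g,g'\colon U\to A$ agree on $R$. Let $V\subseteq U\x X$ be the union
of the graphs of $x$ and $x'$, and let $i,i'\colon U\to V$ be the maps
given by $(1,x)$ and $(1,x')$. The two graphs meet precisely over $R$, so
the formulas
$$h(u,xu)=gu,\qquad h(u,x'u)=g'u$$
define a map $h\colon V\to A$ with $hi=g$ and $hi'=g'$.

The hypothesis on $L$ makes $LV\to L(U\x X)\cong LU\x LX$ a monomorphism.
Its composites with $Li$ and $Li'$ are $(1,Lx)$ and $(1,Lx')$, and these
are equal because $\ell_Xx=\ell_Xx'$. Hence $Li=Li'$, and so $Lg=Lg'$.
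Since $\ell_A$ is invertible, $g=g'$.
\end{proof}

\begin{proposition}\label{prop:to-topologies}
If $L$ has stable units and preserves monomorphisms, then
$\E=\Sep(k_\E)\cap\Sh(j_\E)$.
\end{proposition}

\begin{proof}
Let $X$ be a $k_\E$-separated $j_\E$-sheaf; we must show that $X\in\E$.

Suppose that $\ell_X$ identifies two elements $x,x'\colon yC\to X$, and let
$R$ be their equalizer. For any $f\colon D\to C$, the sieve $f^*R$ is the
equalizer of $xf$ and $x'f$, which $\ell_X$ also identifies. Since $L$
preserves finite products, Lemma~\ref{lemma:graphs} applies to all these
pairs, and gives $R\in k_\E$. As $X$ is $k_\E$-separated, $x=x'$. Thus
$\ell_X$ is a monomorphism, and we regard $X$ as a subpresheaf of $LX$.

For any element $u\colon yC\to LX$, the inclusion $u^*X\subseteq yC$ is a
pullback of $\ell_X$. It is therefore inverted by $L$, and so every object
of $\E$ is orthogonal to it. The same holds for each $f^*u^*X=(uf)^*X$,
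so $u^*X\in j_\E$. Thus $X$ is $j_\E$-dense in $LX$. As $X$ is a
$j_\E$-sheaf, Lemma~\ref{lemma:local} extends its identity map to a
retraction of $\ell_X$, and so $X\in\E$.
\end{proof}

\section{Grothendieck quasitoposes}\label{sect:main}

It remains to examine the reflection arising from a given pair of
topologies.

\begin{proposition}\label{prop:from-topologies}
Let $j\subseteq k$ be topologies on $\C$. The subcategory
$\E=\Sep(k)\cap\Sh(j)$ is reflective, and its reflection has stable units
and preserves monomorphisms.
\end{proposition}

\begin{proof}
Let $\eta_X\colon X\to\sh X$ be the unit for $k$-sheafification, as in (B).
Write $IX\subseteq\sh X$ for its image, and $MX\subseteq\sh X$ for the
$j$-closure of $IX$. For $f\colon X\to Y$ we have
$IX\subseteq(\sh f)^*IY$, and so $MX\subseteq(\sh f)^*MY$ by (A). Thus $M$
is a subfunctor of $\sh$, and $\eta$ factorizes through a natural map
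$\mu\colon1\to M$.

We first show that $M$ is the reflection. Since $j\subseteq k$, the
$k$-sheaf $\sh X$ is a $j$-sheaf. Its $j$-closed subpresheaf $MX$ is then a
$j$-sheaf by (A), and is $k$-separated, as is any subpresheaf of a
$k$-sheaf. So $MX\in\E$. If $A\in\E$, then $A\cong IA$ by (B), and $IA$ is
$j$-closed in $\sh A$ by (A); hence $\mu_A$ is invertible. Any
$f\colon X\to A$ therefore extends along $\mu_X$ to the map
$\mu_A^{-1}\circ Mf\colon MX\to A$. The extension is unique, because the
image $IX$ of $\mu_X$ is $j$-dense in $MX$ and $A$ is a $j$-sheaf.

The functor $\sh$ preserves monomorphisms, and hence so does its
subfunctor $M$.

Finally, let $P=X_1\x_BX_2$ be a pullback with $B\in\E$. By (B) we may
identify $\sh P$ with $\sh X_1\x_{\sh B}\sh X_2$; call its projections
$p_1$ and $p_2$. Then
$$IP=p_1^*(IX_1)\cap p_2^*(IX_2).$$
Indeed, the left side is clearly contained in the right. Conversely, if
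$(\eta x_1,\eta x_2)$ is an element of $\sh P$, then the images of $x_1$
and $x_2$ in $B$ are identified by the monomorphism $\eta_B$, and so
$(x_1,x_2)$ is an element of $P$. Taking $j$-closures and using (A), we get
$$MP=p_1^*(MX_1)\cap p_2^*(MX_2)=MX_1\x_{\sh B}MX_2=MX_1\x_{MB}MX_2,$$
where the last step holds because $MB$ is a subpresheaf of $\sh B$. So $M$
preserves the pullback.
\end{proof}

We have now proved every part of the theorem of Garner and Lack.

\begin{theorem}[{\cite[Theorem~6.1]{GL}}]\label{thm:main}
Let $\C$ be a small category, and let $\E$ be a full replete reflective
subcategory of $[\C\op,\Set]$, with reflection $L$. The following are
equivalent:
\begin{enumerate}[(i)]
\item there are topologies $j\subseteq k$ on $\C$ with
$\E=\Sep(k)\cap\Sh(j)$;
\item $L$ preserves monomorphisms and finite products, and is
semi-left-exact;
\item $L$ preserves monomorphisms and has stable units.
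\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Theorem~\ref{thm:stable}.
Condition (iii) implies (i) by Lemma~\ref{lemma:topologies} and
Proposition~\ref{prop:to-topologies}. Condition (i) implies (iii) by
Proposition~\ref{prop:from-topologies}, since a reflection onto $\E$ is
unique up to isomorphism.
\end{proof}

\begin{remark}
The pair of topologies in (i) need not be unique
\cite[Example~6.2]{GL}. The proof produces the largest such pair: if
$\E=\Sep(k)\cap\Sh(j)$, then the stability of covering sieves under inverse
image gives $j\subseteq j_\E$ and $k\subseteq k_\E$.
\end{remark}

\end{document}
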